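\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\mathcal V}
\newcommand{\mm}{\mathbf m}
\newcommand{\pp}{\mathbf p}
\newcommand{\mtb}{\mathbf m_{\mathrm{TB}}}
\newcommand{\ms}{\mathsf m^2}
\newcommand{\UU}{\mathbb U}

\begin{document}
\title{The Lloyd bound for maximal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the volume of maximal hypersurfaces in $(n+1)$-dimensional asymptotically anti-de Sitter spacetimes satisfying the dominant energy condition, $n\ge3$, changes at a rate of at most $8\pi G/(n-1)$ times the total energy. This is the Lloyd bound for holographic volume complexity, with the optimal constant and without symmetry or spin assumptions. We also find the optimal constant for a class of scalar fields which violate the energy condition.
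\end{abstract}

\tableofcontents

\section{Introduction}

A much-studied quantity in asymptotically anti-de Sitter spacetimes is the renormalised volume $\Vol(t)$ of a maximal hypersurface which meets the conformal boundary at time $t$. It has been proposed as a measure of the complexity of a dual quantum state \cite{Susskind,SS}. Lloyd's limit on the speed of computation \cite{Lloyd} (compare \cite{BRSSZ}) then leads to the conjecture that $d\Vol/dt$ is bounded by a multiple of the total energy $E$. In space dimension $n$, with cosmological constant $-n(n-1)/2$, the sharp form of this conjecture is
\begin{equation}\label{lloyd}
 \Big|\frac{d\Vol}{dt}\Big|\le \frac{8\pi G}{n-1}\,E\,,
\end{equation}
the right-hand side being the late-time rate for planar black holes \cite{SS,CCMMS}.

The bound has been tested on many explicit solutions (cf., e.g., \cite{CCMMS,LLXY}). The most general theorem known to us is due to Engelhardt and Folkestad \cite{EF}. It concerns spherically symmetric solutions of the Einstein--Maxwell--scalar equations satisfying the weak energy condition, and gives \eqref{lloyd} with an extra factor which equals one for small $E$ and grows like $E^{1/(n-2)}$ for large $E$. Related speed limits under planar symmetry can be found in \cite{FD}. Our aim is to prove \eqref{lloyd} without symmetries and without the extra factor.

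We take as given the hyperboloidal positive energy theorem. The terminology is explained in Section~\ref{sdef}.

\begin{theorem}\label{Tinput}
Let $(M,g,\hat K)$ be an $n$-dimensional initial data set, $n\ge3$, with zero cosmological constant, satisfying the dominant energy condition. If $M$ is the union of a compact set and a spherical hyperboloidal end, then $\mtb(V)\ge0$ for all $V\in\mathcal N_+$. In other words, the Trautman--Bondi energy-momentum is causal future directed or zero.
\end{theorem}

For $n=3$ there is a published proof in \cite{Sakovich}. For all $n$ this is Theorem~1.1 of the preprint \cite{HKLZ}, which builds on \cite{BW,DS,Lundberg} and assumes less fall-off than we do.

Our method is borrowed from Chru\'sciel and Delay \cite{CD}. In their proof of the hyperbolic positive energy theorem they remove the cosmological constant by adding a multiple of the metric to the extrinsic curvature. The substitution $K\mapsto \pm K+g$ has this effect for all maximal data (see also \cite{CT,CK}). We observe that the two resulting Trautman--Bondi energies are $E\mp\frac{n-1}{8\pi G}\,d\Vol/dt$. This leads to our main result:

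\begin{theorem}\label{Tmain}
Consider an asymptotically anti-de Sitter family of maximal hypersurfaces in an $(n+1)$-dimensional spacetime, $n\ge3$, satisfying the dominant energy condition. Suppose that each end is either spherical, or toroidal and incompressible. Let $E_i$ be the energy of the $i$-th end, and let $N_i$ be the rate at which its boundary time advances along the family. Then
\begin{equation}\label{main}
 \Big|\frac{d\Vol}{dt}\Big|\le \frac{8\pi G}{n-1}\sum_i|N_i|\,E_i\,.
\end{equation}
\end{theorem}

\begin{remark}
When there is only one end, and it is spherical, Theorem~\ref{Tmain} follows directly from Theorem~\ref{Tinput} and the observation above. Two-sided black holes and black branes, which are the usual setting of the conjecture, require Theorem~\ref{Taux} below. Incompressibility cannot be dropped, since the Horowitz--Myers solitons \cite{HM} have negative energy. We do not address the case of equality. \qed
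\end{remark}

Many matter models of interest contain scalar fields of negative mass-squared, and these violate the dominant energy condition. Let $\phi$ take values in a Riemannian manifold $\mathcal T$. Let its potential $U$, from which the cosmological constant has been subtracted, satisfy $U(\phi_0)=0$ and $dU(\phi_0)=0$.

\begin{theorem}\label{Tscalar}
In Theorem~\ref{Tmain}, let the matter consist of the field $\phi$, decaying to $\phi_0$ as in Section~\ref{ssends}, together with other fields which satisfy the dominant energy condition. Suppose that for some $\lambda\in(0,1)$ there is a smooth function $P:\mathcal T\to[1,\infty)$ with $P(\phi_0)=1$ and
\begin{equation}\label{super}
 (1-\lambda^2)\big(2U+n(n-1)(P^2-1)\big)\ge (n-1)^2|dP|^2\,.
\end{equation}
Then \eqref{main} holds with its right-hand side divided by $\lambda$.
\end{theorem}

At $\lambda=0$, \eqref{super} becomes the superpotential condition for positivity of energy of Boucher and Townsend \cite{Boucher,Townsend}, in the weak form used in \cite{EN}.

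Let $\ms$ be the smallest eigenvalue of the Hessian of $U$ at $\phi_0$. We assume the Breitenlohner--Freedman bound $\ms\ge-n^2/4$ \cite{BF}, and set
\[
 \lambda_0:=\min\Big(1,\sqrt{1+4\ms/n^2}\,\Big)\,.
\]

\begin{theorem}\label{Topt}
For every $E>0$ and every $\lambda>\lambda_0$ there is a solution of the Einstein--scalar equations containing an asymptotically anti-de Sitter family of maximal hypersurfaces, diffeomorphic to $\R^n$ and parameterised by boundary time, such that at some time the energy is $E$ and
\[
 \frac{d\Vol}{dt}>\frac1\lambda\,\frac{8\pi G}{n-1}\,E\,.
\]
\end{theorem}

Thus the constant in Theorem~\ref{Tmain} is optimal at every energy, and \eqref{lloyd} fails whenever $\ms<0$. If $\ms=-n^2/4$, then $d\Vol/dt$ is not bounded by any function of $E$. For intermediate masses the two theorems often match:

\begin{corollary}\label{Cor}
Let $\mathcal T=\R^l$, $\phi_0=0$ and $-n^2/4<\ms<0$. Suppose that
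\[
 U\ge-\tfrac{n(n-1)}4\sinh^2(\gamma|\phi|)\,,\qquad \gamma^2:=\tfrac{-2\ms}{n(n-1)}\,.
\]
Then the best constant in \eqref{lloyd} is $n/\sqrt{n^2+4\ms}$ times the one stated there. This applies to free fields. It also applies to the supergravity potential $U=1-\cosh(\sqrt2\phi)$, $n=3$, of \cite{HH}, for which the factor equals $3$.
\end{corollary}

The proofs go through the following extension of Theorem~\ref{Tinput}, which may be useful elsewhere.

\begin{theorem}\label{Taux}
Let $(M,g,\hat K)$ be a complete $n$-dimensional initial data set, $n\ge3$, with zero cosmological constant, satisfying the dominant energy condition and $\tr_g\hat K\ge n$. For any hyperboloidal end which is spherical, or toroidal and incompressible, we have $\mtb(V)\ge0$ for all $V\in\mathcal N_+$.
\end{theorem}

Nothing is assumed about the other ends. We dispose of them by a variant of the shielding argument of \cite{LUY}; compare \cite{Tsang}. The toroidal case is reduced to the spherical one by adapting a second idea of \cite{CD}, which is to make the data exactly hyperbolic near a part of the conformal boundary while keeping track of the energy. For earlier results on toroidal ends see \cite{AHK}, where $n=3$, and \cite{GT}.

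\section{Notation, definitions and conventions}\label{sdef}

\subsection{Anti-de Sitter and hyperboloidal ends}\label{ssends}

Manifolds are connected and without boundary, and all fields are smooth. Let $(\Sigma,\mathring h)$ be the unit round sphere ($k=1$) or a flat torus ($k=0$) of dimension $n-1$, and set
\[
 b=\frac{dr^2}{k+r^2}+r^2\mathring h\,,\qquad V_0=\sqrt{k+r^2}\,.
\]
An \emph{end} of $M$ is a closed subset identified with $[r_0,\infty)\times\Sigma$. It is called spherical or toroidal according to $\Sigma$. It is \emph{incompressible} if its fundamental group injects into that of $M$.

A tensor field is $O(r^{-s})$ if the $b$-norms of the field and of each of its $b$-covariant derivatives are bounded by multiples of $r^{-s}$. We write $e=g-b$, and we fix
\[
 n-1<\tau<n\,,\qquad 0<\delta<\tau+1-n\,.
\]
In particular $\delta<1$, and both $2\tau$ and $\tau+1$ exceed $n+\delta$.

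The factor $8\pi G$ is absorbed in the matter fields. For \emph{maximal} data $(M,g,K)$, that is $\tr_gK=0$, with cosmological constant $-n(n-1)/2$, the constraint equations read
\[
 2\mu=R(g)+n(n-1)-|K|^2\,,\qquad J=\dv K\,.
\]
An end of such data is \emph{anti-de Sitter} if $e,K=O(r^{-\tau})$ and $\mu,J=O(r^{-n-\delta})$.

For data $(M,g,\hat K)$ with zero cosmological constant we write $\hat K=g+\eta$, and
\[
 2\hat\mu=R(g)+(\tr\hat K)^2-|\hat K|^2\,,\qquad \hat J=\dv\hat K-d\tr\hat K\,.
\]
An end is \emph{hyperboloidal} if $e,\eta=O(r^{-\tau})$ and $\hat\mu,\hat J=O(r^{-n-\delta})$. The dominant energy condition is $\mu\ge|J|$, respectively $\hat\mu\ge|\hat J|$.

In Theorem~\ref{Tscalar}, with $\dot\phi$ denoting the derivative along the unit timelike normal, we have
\begin{equation}\label{matter}
 \mu=\tfrac12\big(|\dot\phi|^2+|d\phi|^2\big)+U(\phi)+\mu'\,,\qquad
 J=\langle\dot\phi,d\phi\rangle+J'\,,\qquad \mu'\ge|J'|\,.
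\end{equation}
There we require $\phi,\dot\phi=O(r^{-(n+\delta)/2})$ in normal coordinates centred at $\phi_0$. For small $\delta$ this allows the normalisable mode of any field with $\ms>-n^2/4$.

\subsection{Energy-momentum}

In a spherical end let $\mathcal N_+$ consist of the positive multiples of $V_0+\vec\beta\cdot\vec x$, where $|\vec\beta|\le1$ and $\vec x\in\R^n$ has polar radius $r$. In a toroidal end let it consist of the positive multiples of $V_0$. These functions satisfy $\nabla^2V=Vb$. With all operations referring to $b$, set
\[
 \UU=V(\dv e-d\tr e)+\tr(e+2\eta)\,dV-(e+2\eta)(\nabla V,\cdot)\,.
\]
Then $\dv\UU=2V\hat\mu-2\hat J(\nabla V)+O(r^{1-2\tau})$, which is integrable. Hence the Trautman--Bondi energy-momentum \cite{CJL,DS},
\[
 \mtb(V)=\frac1{2(n-1)}\lim_{R\to\infty}\int_{r=R}\UU(\nu)\,,
\]
is well defined, and the surfaces $r=R$ can be replaced by any other exhaustion. Here $\nu$ is the outer unit normal.

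For an anti-de Sitter end let $\mm(V)$ be given by the same formula with $\eta=0$ \cite{CH}. The energy of the end is $E=\frac{n-1}{8\pi G}\mm(V_0)$. We also set
\[
 \pp(V)=\frac1{n-1}\lim_{R\to\infty}\int_{r=R}K(\nabla V,\nu)\,.
\]
The limit exists because $\dv(K(\nabla V,\cdot))=J(\nabla V)+O(r^{1-2\tau})$.

\subsection{Renormalised volume}\label{ssvol}

Let $M$ be the union of a compact set and finitely many ends. Let $F_t$ be a smooth family of maximal spacelike embeddings of $M$ in a spacetime, with future unit normal $\mathbf n$. Writing $\partial_tF_t=N\mathbf n+Y$, we have
\begin{equation}\label{evol}
 \partial_tg=2NK+\mathcal L_Yg\,.
\end{equation}
We call the family \emph{asymptotically anti-de Sitter} if every end is anti-de Sitter and if in the $i$-th end, for some constant $N_i$ and locally uniformly in $t$,
\begin{equation}\label{fam}
 \partial_tg=O(r^{-\tau})\,,\qquad N-N_iV_0=O(r^{1-\tau})\,,\qquad Y=O(r^{1-\tau})\,.
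\end{equation}

These conditions express that the hypersurfaces meet the conformal boundary at constant time, as in \cite{EF}. For instance, suppose that the spacetime metric differs from $-V_0^2dt^2+b$ by terms which, together with their time derivatives, are $O(r^{-n})$ in an orthonormal frame. Then \eqref{fam} holds, with $N_i=1$, for graphs $t=s+u_s$ with $u_s,\partial_su_s=O(r^{-n-1})$. This is the decay rate given by the linearised maximal surface equation $\dv(V_0^2\nabla u)=0$.

Since $\tau>n-1$, the renormalised volume is defined, up to an irrelevant constant, by the convergent integral $\Vol(t)=\int_M(d\mathrm{vol}_{g_t}-d\mathrm{vol}_{g_{t_0}})$. Formulae for its derivative as a flux of $K$ are known \cite{BMS,EF}. We need the following version.

\begin{lemma}\label{Lvol}
$d\Vol/dt=\sum_iN_i\,\pp_i(V_0)$, where $\pp_i$ refers to the $i$-th end.
\end{lemma}

\begin{proof}
By \eqref{evol} and maximality, $\frac12\tr_g\partial_tg=\dv_gY$. This is integrable by \eqref{fam}, so $d\Vol/dt$ is the sum over the ends of the limits of $\int_Sg(Y,\nu)$, where $S=\{r=R\}$.

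Take the trace of \eqref{evol} along $S$ and use $\tr_SK=-K(\nu,\nu)$. If $H$ is the mean curvature of $S$, integration gives
\[
 \int_SNK(\nu,\nu)=\int_SH\,g(Y,\nu)-\frac12\int_S\tr_S\partial_tg\,.
\]
Since $H=n-1+O(R^{-2})$, the right-hand side is $(n-1)\int_Sg(Y,\nu)+O(R^{n-1-\tau})$. Since $\nabla V_0=r\nu$ for the metric $b$, and $V_0-r=O(r^{-1})$, the left-hand side tends to $(n-1)N_i\pp_i(V_0)$.
\end{proof}

\section{``Cosmological'' caps}

In this section we show that, at a controlled cost in energy, data can be cut off at a finite depth and closed by a compact, rapidly expanding region. The function $w$ below measures the depth, and the function $a$ the local cost. Small violations of the energy condition are allowed.

\begin{proposition}\label{Pcap}
There are constants $\theta,C>0$, depending only on $n$ and $\delta$, with the following property. Let $(M,g,g+\eta)$ be data with zero cosmological constant, not necessarily complete, with a spherical hyperboloidal end. Let $w>0$ and $0<a\le\theta$ be functions on $M$. Assume that near the conformal boundary of this end $w$ is a smooth defining function, and $a$ is smooth up to the boundary. Assume that
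\[
 \Omega:=\{a\log w\le C\}
\]
becomes compact after removing a set $\{r>R\}$ from the end, and that on $\Omega$, with norms and derivatives referring to $g$,
\begin{itemize}
\item[\rm(a)] $\hat\mu-|\hat J|\ge-\theta a\min(w,1)^{n+\delta}$;
\item[\rm(b)] where $w\le1$,
\[
 \big||d\log w|^2-1\big|+\big|w^{-1}\Delta w+n-2\big|+|\eta|+|d\log a|+a^{-1}|\Delta a|\le\theta w^\delta\,;
\]
\item[\rm(c)] where $w\ge1$,
\[
 |d\log w|\le2\,,\qquad \tr\eta\ge-\theta\,,\qquad (1+|\eta|)|d\log a|+a^{-1}|\Delta a|\le\theta\,.
\]
\end{itemize}
Then for all $V\in\mathcal N_+$
\begin{equation}\label{cost}
 \mtb(V)+(n+1)\lim_{R\to\infty}\int_{r=R}a\,w^nV\ge0\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: making the energy condition strict.} For a function $v$ of $w$ put $Qv=-w^2v''+(n-2)wv'+nv$. The function $v_0=w^n-w^{n+\delta}$ is increasing on some interval $(0,w_0]$ with $w_0<1$, and $Qv_0=\delta(n+1+\delta)w^{n+\delta}$. Let $\Phi$ be smooth, concave and non-decreasing, equal to the identity near $0$ and constant on $[v_0(w_0/2),\infty)$. Set $v=\Phi(v_0)$ on $(0,w_0]$, and continue $v$ by a constant. On $(0,w_0]$ we have
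\[
 Qv=\Phi'\,Qv_0-\Phi''\,(wv_0')^2+n(\Phi-v_0\Phi')>0\,.
\]
Therefore $Qv\ge c_0\min(w,1)^{n+\delta}$ on $(0,\infty)$, for some $c_0\in(0,1)$.

Define
\[
 \omega=a\,v(w)\,,\qquad \tilde g=e^{2\omega}g\,,\qquad \tilde K=\tilde g+e^\omega\eta\,.
\]
The energy and momentum densities of the new data are given by
\begin{align*}
 e^{2\omega}\tilde\mu&=\hat\mu+(n-1)\Big(-\Delta\omega-\tfrac{n-2}2|d\omega|^2+\tfrac n2(e^{2\omega}-1)+(e^\omega-1)\tr\eta\Big)\,,\\
 e^{\omega}\tilde J&=\hat J+(n-1)\,\eta(\nabla\omega,\cdot)\,.
\end{align*}
Hence $e^{2\omega}(\tilde\mu-|\tilde J|_{\tilde g})\ge\hat\mu-|\hat J|+(n-1)B$, where
\[
 B=-\Delta\omega+n\omega+(e^\omega-1)\tr\eta-|\eta||d\omega|-\tfrac{n-2}2|d\omega|^2\,.
\]
For $w\le1$ the functions $v$, $wv'$ and $w^2v''$ are bounded by multiples of $w^n$. For $w\ge1$ the function $v$ is constant. So (b), (c) and $a\le\theta$ give
\[
 B\ge a\,Qv-c\,\theta a\min(w,1)^{n+\delta}\,,
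\]
with $c$ depending only on $n$ and $v$. Let $c_1=c_0/4$ and $C=17/c_1$. If $\theta\le1/4$ is small enough, then (a) yields, on $\Omega$,
\begin{equation}\label{strict}
 \tilde\mu-|\tilde J|_{\tilde g}\ge(n-1)\,c_1a\min(w,1)^{n+\delta}\,,\qquad \tr_{\tilde g}\tilde K\ge1\,.
\end{equation}

The assumptions on $w$ and $a$ at the conformal boundary imply that $-\Delta\omega+n\omega=O(r^{-n-\delta})$, so the new end is hyperboloidal. Up to terms $O(r^{-n-\delta})$, the tensor $\eta$ is unchanged and $e$ has changed by $2\omega b$. Thus $\UU$ changes by $2(n-1)(\omega\,dV-V\,d\omega)$, up to terms which do not contribute to the limit. It follows that the energy-momentum of the new data is the left-hand side of \eqref{cost}.

\emph{Step 2: the cap.} Let $\psi$ be a smooth function which vanishes on $(-\infty,0]$, with $0\le\psi'\le1$ and $\psi(s)\ge s-1$. Set
\[
 \kappa=c_1a\le1\,,\qquad y=\tfrac18\kappa\,\psi(\log w)\,.
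\]
Then $y$ vanishes near infinity in the end, and $\{y\le2\}\subset\Omega$. By (c),
\begin{equation}\label{dy}
 |dy|_{\tilde g}\le\tfrac14(\kappa+y)\quad\text{on }\Omega\,.
\end{equation}

Choose a regular value $y_*\in(1,2)$ of $y$, and let $M_*$ be the component of $\{y\le y_*\}$ containing infinity. Its boundary is compact. If the boundary is empty, put $M'=M_*$. Otherwise double $M_*$ along its boundary, and in the second copy replace the end by a ball. In both cases we obtain a manifold $M'\supset M_*$ which is the union of a compact set and one spherical end. Extend the metric $\tilde g$ and the tensor $\tilde K$ from $M_*$ to $M'$ in any way.

Replacing $\tilde K$ by $\tilde K+h\tilde g$, for a function $h$, changes the densities to
\begin{equation}\label{addh}
 \tilde\mu+(n-1)h\tr_{\tilde g}\tilde K+\tfrac{n(n-1)}2h^2\,,\qquad \tilde J-(n-1)\,dh\,.
\end{equation}
On the compact set $M'\setminus(M_*\cap\{y<1\})$ we take $h$ to be a constant $h_*>1$, so large that the dominant energy condition holds there.

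On $M_*\cap\{y<1\}$ we take $h=\Theta(y)$, where $\Theta'=\sigma\cdot(1+\Theta)^2$ and $\Theta(0)=0$. Here $0\le\sigma\le1$ is a smooth function which equals one on $[0,\frac12]$, vanishes near $1$, and has $\int_0^1\sigma=h_*/(1+h_*)$. Then $\Theta=h_*$ near $y=1$, so $h$ is smooth on $M'$. Moreover $y\le\min(h,1)$. By \eqref{dy},
\[
 |dh|_{\tilde g}\le\tfrac14(1+h)^2\big(\kappa+\min(h,1)\big)\le\tfrac12\kappa+h+\tfrac32h^2\,.
\]
Where $y>0$ we have $w>1$, so \eqref{strict}, \eqref{addh} and $n\ge3$ give the dominant energy condition. Where $y=0$ both $h$ and $dh$ vanish, and \eqref{strict} suffices. Theorem~\ref{Tinput}, applied to $(M',\tilde g,\tilde K+h\tilde g)$, now gives \eqref{cost}.
\end{proof}

\section{The bound for asymptotically anti-de Sitter maximal hypersurfaces}

We start with the hyperboloidal statement. Note that $\tr_g\hat K\ge n$ means $\tr_g\eta\ge0$.

\begin{proof}[Proof of Theorem~\ref{Taux} for a spherical end]
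Set $w=R/r$ on $\{r\ge R\}$. The left-hand side in (b), for constant $a$, is then $O(r^{-2})$, so (b) holds when $R$ is large. Since $g$ is complete, smoothing a distance function extends $w$ to $M$ so that, outside $\{r>R\}$, the function $w$ is proper, $w\ge1$ and $|d\log w|\le2$. Proposition~\ref{Pcap} applies with any constant $a\in(0,\theta]$. Now let $a$ tend to zero in \eqref{cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Taux} for a toroidal end]
We transplant a large piece of the universal cover into a spherical end, and show that the cost is of lower order than the energy of that piece.

\emph{Step 1: normalisations.} With $z=1/r$ and flat coordinates $x$ on $\Sigma$ we have $b=z^{-2}(dz^2+|dx|^2)$ and $V_0=1/z$. After passing to a covering of $M$, to which the end lifts diffeomorphically, we may assume that $\pi_1(\Sigma)\to\pi_1(M)$ is an isomorphism. The projection of the end to $\Sigma$ then extends to $M$. So $x$ extends to an equivariant map from the universal cover $\widetilde M$ to $\R^{n-1}$.

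Let $Z=e^{C/\theta}+1$. A constant rescaling of $(x,z)$ preserves the form of $b$ and the sign of $\mtb(V_0)$. We may thus assume that the end contains $\{z\le2Z\}$, and that there
\begin{equation}\label{small}
 |e|+|\nabla e|+|\nabla^2e|+|\eta|+|\nabla\eta|\le\theta'z^\tau\,,
\end{equation}
with $\theta'$ as small as we wish. As before, choose $w$ on $M$ equal to $z$ on $\{z\le Z\}$, larger than $Z$ elsewhere, proper on $\{w\ge1\}$, and with $|d\log w|\le2$. Lift it to $\widetilde M$.

\emph{Step 2: the transplant.} Fix $\beta\in(0,\frac12)$ and $\epsilon\in(0,\theta)$. Choose smooth functions $0\le\chi\le1$ and $\epsilon\le a\le\theta$ of $\xi\in\R^{n-1}$ with
\begin{gather*}
 \chi=1\ \text{ for }|\xi|\le1\,,\qquad \chi=0\ \text{ for }|\xi|\ge1+\beta\,,\\
 a=\theta\ \text{ for }1-\beta\le|\xi|\le1+2\beta\,,\qquad
 a=\epsilon\ \text{ unless }1-2\beta\le|\xi|\le1+3\beta\,.
\end{gather*}
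Identify $\Hyp^n$ with the half-space $z>0$. Fix a positive function $\zeta$ on $\Hyp^n$ which is a smooth defining function for the whole sphere at infinity and equals $z$ on $\{|x|\le3,\ z\le1\}$. For large $L$ put $\xi=x/L$, and on $\Hyp^n$ put $w=L\zeta(x/L,z/L)$. Consider three open pieces:
\begin{itemize}
\item[I.] the set $\{|\xi|<1\}\subset\widetilde M$, with the lifted data;
\item[II.] the set $\{1-\beta<|\xi|<1+2\beta,\ z<Z\}$, with $(e,\eta)$ replaced by $(\chi e,\chi\eta)$;
\item[III.] the set $\{w<L\}\setminus\{|\xi|\le1+\beta,\ z\le L\}\subset\Hyp^n$, with $e=\eta=0$.
\end{itemize}
Glue II to I and to III by identifying points of $\{z<Z\}$ which have the same coordinates. The data and the functions $w$ agree on the overlaps. On the resulting manifold $M_L$ we use the function $a(\xi)$, except that on the part of III outside $\{|\xi|\le3,\ z\le L\}$ we set $a=\epsilon$.

The set $\{w<1\}\subset M_L$ is a full neighbourhood of the sphere at infinity of $\Hyp^n$. We claim that $\Omega\cap\{w\ge1\}$ is compact for large $L$. Indeed, $w\le e^{C/\epsilon}$ on $\Omega$, so a sequence in this set subconverges in the closure of one of the pieces. Over the annulus $1-\beta\le|\xi|\le1+2\beta$ we have $w\le e^{C/\theta}<Z$ on $\Omega$. Hence a limit on the boundary of one piece lies inside another.

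\emph{Step 3: the hypotheses of Proposition~\ref{Pcap}.} The constraint operator is linear in $(e,\eta)$ up to quadratic terms. For large $L$ the first two $b$-derivatives of $\chi(x/L)$ are bounded by $z/Z$ on II. So on II the new densities differ from $\chi\hat\mu$ and $\chi\hat J$ by at most
\[
 c\,\big(\theta'^2z^{2\tau}+\theta'z^{\tau+1}\big)\,,
\]
with $c$ depending only on $n$. The error made by measuring $\hat J$ with the new metric obeys the same bound. Analogous estimates hold for all derivatives, so the end of $M_L$ is hyperboloidal. As $a=\theta$ on II, condition (a) holds there if $\theta'$ is small, independently of $\beta$, $\epsilon$ and $L$. It clearly holds on I and III.

On $\Omega$, the terms in (b) and (c) containing derivatives of $a$ are bounded by multiples of $\min(w,1)/L$. For piece I this uses that $\eta$ and the derivatives of $x$ are bounded on $\{1\le w\le e^{C/\epsilon}\}$, by periodicity. On III, both $|d\log w|^2-1$ and $w^{-1}\Delta w+n-2$ are bounded by multiples of $w/L$. On I and II the remaining conditions follow from \eqref{small}, from the choice of $w$, and from $\tr_g\eta\ge0$. Thus (b) and (c) hold for small $\theta'$ and large $L$.

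\emph{Step 4: the energy.} The function $V=1/z$ belongs to the cone $\mathcal N_+$ of the spherical end. Let $\UU$ be the periodic one-form associated with $(e,\eta,V)$. The one-form associated with $(\chi e,\chi\eta,V)$ is $\chi\UU+O(z^\tau)$, and the last term has no flux at infinity because $\tau>n-1$. By the divergence theorem the flux of $\chi\UU$ at infinity equals
\[
 \int_{z=1}\chi\,\UU(\nu)+\int_{z<1}\chi\dv\UU+\int_{z<1}\UU(\nabla\chi)\,.
\]
The last integrand is bounded by a multiple of $z^\tau/L$, so the last integral is at most of order $L^{n-2}$. The first two terms add up to $\int\chi(x/L)\varrho(x)\,dx$. Here $\varrho$ is bounded and periodic, and its integral over $\Sigma$ is $2(n-1)\mtb(V_0)$, the latter referring to the original end. Dividing \eqref{cost} by $L^{n-1}$ and letting $L\to\infty$ we find
\[
 \frac{\mtb(V_0)}{|\Sigma|}\int\chi\,d\xi+(n+1)\int a\,\Big(\frac\zeta z\Big)^n\Big|_{z=0}d\xi\ \ge\ 0\,.
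\]
Since $\zeta/z$ decays like $|\xi|^{-2}$ at $z=0$, the second integral is at most a fixed multiple of $\epsilon+\beta$. The first is at least the volume of the unit ball. Letting $\epsilon,\beta\to0$ gives $\mtb(V_0)\ge0$.
\end{proof}

We can now remove the cosmological constant. The result is an inequality for a single hypersurface, which is Lorentz-covariant when the end is spherical.

\begin{theorem}\label{Tdata}
Let $(M,g,K)$ be complete maximal data with an anti-de Sitter end which is spherical, or toroidal and incompressible. Let $0\le\lambda\le1$. Suppose that there is a function $W\ge1$ on $M$, with $W-1=O(r^{-n-\delta})$ in this end, such that for both signs
\begin{equation}\label{cond}
 \mu+\tfrac{n(n-1)}2(W^2-1)\ge\big|\pm\lambda J-(n-1)\,dW\big|\,.
\end{equation}
Then $\lambda|\pp(V)|\le\mm(V)$ for all $V\in\mathcal N_+$.
\end{theorem}

\begin{proof}
Set $\hat K=\pm\lambda K+Wg$. Since $K$ is trace-free, $\tr_g\hat K=nW\ge n$ and
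\[
 \hat\mu=\mu+\tfrac{n(n-1)}2(W^2-1)+\tfrac12(1-\lambda^2)|K|^2\,,\qquad
 \hat J=\pm\lambda J-(n-1)\,dW\,.
\]
So the end is hyperboloidal, and the dominant energy condition holds by \eqref{cond}. We have $\eta=\pm\lambda K+O(r^{-n-\delta})$ and $\tr_bK=O(r^{-2\tau})$, whence
\[
 \mtb(V)=\mm(V)\mp\lambda\,\pp(V)\,.
\]
Both of these numbers are non-negative by Theorem~\ref{Taux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Apply Theorem~\ref{Tdata} to each end, with $\lambda=1$, $W=1$ and $V=V_0$, and use Lemma~\ref{Lvol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tscalar}]
Take $W=P\circ\phi$. As $P$ has a minimum at $\phi_0$, we have $W-1=O(r^{-n-\delta})$. Let $X=(n-1)\nabla P(\phi)$. By the Cauchy--Schwarz inequality and \eqref{super},
\[
 |\pm\lambda\dot\phi-X|^2\le|\dot\phi|^2+\frac{|X|^2}{1-\lambda^2}\le|\dot\phi|^2+2U+n(n-1)(W^2-1)\,.
\]
Using \eqref{matter}, the right-hand side of \eqref{cond} is therefore
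\begin{align*}
 \big|\langle\pm\lambda\dot\phi-X,d\phi\rangle\pm\lambda J'\big|
 &\le\tfrac12|\pm\lambda\dot\phi-X|^2+\tfrac12|d\phi|^2+\mu'\\
 &\le\mu+\tfrac{n(n-1)}2(W^2-1)\,.
\end{align*}
We conclude by Theorem~\ref{Tdata} and Lemma~\ref{Lvol}.
\end{proof}

\section{Optimality of the constants}

For functions $\alpha(r)$ and $c(r)$, consider the maximal data
\begin{equation}\label{ansatz}
 g=\frac{dr^2}f+r^2\mathring h\,,\quad
 K=\frac c{r^n}\Big((n-1)\frac{dr^2}f-r^2\mathring h\Big)\,,\quad
 f=k+r^2-2\alpha r^{2-n}\,.
\end{equation}
Their densities are
\[
 \mu=(n-1)\big(\alpha'r^{1-n}-\tfrac n2c^2r^{-2n}\big)\,,\qquad J=(n-1)r^{-n}c'\,dr\,.
\]
If the data are vacuum for large $r$, then there $c=c_\infty$ and $\alpha=\alpha_\infty-\frac12c_\infty^2r^{-n}$ for some constants $c_\infty$, $\alpha_\infty$, and
\[
 \mm(V_0)=|\Sigma|\,\alpha_\infty\,,\qquad \pp(V_0)=|\Sigma|\,c_\infty\,.
\]
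For large $r$ these are the data induced, in the Schwarzschild--anti-de Sitter spacetime with $f_0=k+r^2-2\alpha_\infty r^{2-n}$, on the graph
\begin{equation}\label{graph}
 t=T+\int_r^\infty\frac{c_\infty\,s^{1-n}}{f_0(s)\sqrt{f(s)}}\,ds\,.
\end{equation}

\begin{remark}
If $k=0$ and the data are vacuum throughout, then $f$ has a simple largest zero whenever $|c_\infty|<\alpha_\infty$. Doubling across it gives the two-ended maximal slices of the black brane \cite{CCMMS}. So $\pp(V_0)/\mm(V_0)$ comes arbitrarily close to one already in vacuum. \qed
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Topt}]
For non-zero $\psi\in C^\infty_c(0,\infty)$ put
\[
 A=\int s^{n+1}\psi'^2\,ds\,,\qquad B=\int s^{n-1}\psi^2\,ds\,.
\]
By the sharp Hardy inequality, $A/B$ has infimum $n^2/4$; it is unbounded above. We can choose $\psi$ so that
\begin{equation}\label{hardy}
 (\lambda^2-1)A-\ms B>0\,.
\end{equation}
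Indeed, if $\lambda>1$ we take $A/B$ large. If $\lambda\le1$, then $\lambda>\lambda_0$ means that $(1-\lambda^2)n^2/4<-\ms$, and we take $A/B$ close to $n^2/4$.

Let $\Gamma$ be a unit-speed geodesic in $\mathcal T$ starting at $\phi_0$ in an eigendirection of $\ms$. For $\sigma\ge0$ and large $R$ set
\[
 \varphi(r)=\sigma R^{-n/2}\psi(r/R)\,,\qquad \phi=\Gamma(\varphi)\,,\qquad \dot\phi=\lambda r\varphi'\,\Gamma'(\varphi)\,.
\]
With $k=1$ and no other matter, the constraint equations for \eqref{ansatz} become
\begin{align*}
 (n-1)c'&=\lambda r^{n+1}\varphi'^2\,,\\
 (n-1)\alpha'+r\varphi'^2\alpha&=r^{n-1}\Big(\tfrac12\big(1+(1+\lambda^2)r^2\big)\varphi'^2+U(\phi)\Big)+\tfrac{n(n-1)}2c^2r^{-n-1}\,.
\end{align*}
We solve these linear equations in turn, with $c=\alpha=0$ near $r=0$.

Let $\sigma$ range over a bounded set. The integrals of $r\varphi'^2$, $r^{n-1}\varphi'^2$, $r^{n-1}|\varphi|^3$ and $c^2r^{-n-1}$ tend to zero, uniformly, as $R\to\infty$. So $\alpha$ is uniformly bounded, and it vanishes for $r$ below a fixed multiple of $R$. Hence $f>0$ for large $R$, and we obtain complete data on $\R^n$. As $U(\phi)=\frac12\ms\varphi^2+O(|\varphi|^3)$, we have
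\[
 (n-1)c_\infty=\lambda\sigma^2A\,,\qquad
 (n-1)\alpha_\infty=\tfrac12\sigma^2\big((1+\lambda^2)A+\ms B\big)+o(1)\,.
\]
The coefficient of $\sigma^2$ in the last formula is positive, because $A+\ms B\ge0$. By continuity we can choose $\sigma=\sigma_R$, converging to a positive limit, so that the energy is exactly $E$. Then
\[
 (n-1)(\lambda c_\infty-\alpha_\infty)=\tfrac12\sigma_R^2\big((\lambda^2-1)A-\ms B\big)+o(1)\,.
\]
By \eqref{hardy}, $\lambda\pp(V_0)>\mm(V_0)$ for large $R$.

It remains to embed these data in a family. The Cauchy development of a large ball is spherically symmetric, and coincides with Schwarzschild--anti-de Sitter spacetime near the outer part of the ball. We extend it outwards by that spacetime. Through each point of the central world-line, near the initial hypersurface, there passes a spherically symmetric maximal hypersurface, obtained by solving an ordinary differential equation. These hypersurfaces form a smooth family. For large $r$ they are graphs \eqref{graph}, with $T$ and $c_\infty$ depending smoothly on the parameter. So on the initial hypersurface the lapse is $N=T'V_0+O(r^{1-n})$.

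We may normalise $N=1$ at the centre. The lapse satisfies
\[
 \Delta N=\Big(|K|^2+|\dot\phi|^2+n-\tfrac2{n-1}U(\phi)\Big)N\,,
\]
and the coefficient is positive for large $R$. Hence $N$ increases outwards, which forces $T'>0$. We can therefore use $T$ as the parameter, and \eqref{graph} shows that \eqref{fam} then holds with $N_1=1$. By Lemma~\ref{Lvol}, $d\Vol/dT=\pp(V_0)>\mm(V_0)/\lambda$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Let $P=\cosh(\gamma|\phi|)$. Then $P^2-1=\sinh^2(\gamma|\phi|)$ and $|dP|^2=\gamma^2(P^2-1)$, while $1-\lambda_0^2=2(n-1)\gamma^2/n$. So the assumption on $U$ is precisely \eqref{super} with $\lambda=\lambda_0$. By Theorems~\ref{Tscalar} and~\ref{Topt} the best factor is $1/\lambda_0$.

Free fields satisfy the assumption because $\sinh s\ge s$ for $s\ge0$. For the supergravity potential we have $\ms=-2$, $\gamma^2=\frac23$ and $\lambda_0=\frac13$. Since $s^{-1}\sinh(s|\phi|)$ increases with $s$,
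\[
 -U=2\sinh^2\big(\phi/\sqrt2\big)\le\tfrac32\sinh^2(\gamma\phi)\,,
\]
which is the required inequality.
\end{proof}

\end{document}
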